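\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\pf{\noindent {\it Proof.} }
\def\qed{\hfill \rule{4pt}{7pt}}
\def\MM{\mathcal M}
\DeclareMathOperator{\des}{des}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf Which Analogues of Stirling Polynomials\\[3pt] Have Only Real Roots?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.} Stirling permutations of a multiset avoid the pattern $212$, and quasi-Stirling permutations avoid $1212$ and $2121$. By theorems of Brenti, of Yan and Zhu, and of Simion, the descent polynomials of these two classes, and of the class of all permutations, have only real roots for every multiset. We determine all sets of forbidden alternating patterns with this property. Up to symmetry, and apart from monotone words and the Eulerian case, these three theorems form the complete list. Every other class fails log-concavity, and all of them fail unimodality, with the possible exception of the $1212$-avoiding class. We also let the restriction depend on the pair of letters, through a preorder or a graph. Here we prove an identity that contains those of MacMahon, Gessel--Stanley, Elizalde and Yan--Zhu, and we show that real-rootedness for all multisets is equivalent to unimodality for all multisets and holds exactly for forest preorders.

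\section{Introduction}

Let $\MM=\{1^{k_1},\ldots,n^{k_n}\}$ be a multiset of size $K=k_1+\cdots+k_n$. For a nonempty word $\pi$, put
$$\des(\pi)=1+|\{i\mid \pi_i>\pi_{i+1}\}|.$$
The {\em descent polynomial} of a set of words is the sum of $t^{\des(\pi)}$ over the set. We include the absence of internal zeros in the definition of log-concavity. For polynomials with nonnegative coefficients, real-rootedness then implies log-concavity, which implies unimodality.

MacMahon \cite{MacMahon} computed the descent polynomial of all permutations of $\MM$, and Simion \cite{Simion} proved that it has only real roots. Gessel and Stanley \cite{GS} introduced Stirling permutations, which avoid $212$, and Brenti \cite{Brenti} proved real-rootedness for them on every multiset. Archer, Gregory, Pennington and Slayden \cite{Archer} introduced quasi-Stirling permutations, which avoid $1212$ and $2121$. Extending work of Elizalde \cite{Elizalde}, Yan and Zhu \cite{YZ} showed that their descent polynomial $\overline Q_\MM(t)$ satisfies
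\begin{equation}\label{eqYZ}
\sum_{m\geq 0}\frac{m^n}{K-n+1}\binom{K-n+m}{m}t^m=\frac{\overline Q_\MM(t)}{(1-t)^{K+1}}
\end{equation}
when all $k_i\geq1$, and deduced that it has only real roots. Refinements were obtained in \cite{YYHZ,FL,Fang}.

This leads one to ask how far the phenomenon extends. One may allow two letters to alternate more often, or one may impose the restrictions on some pairs of letters only. We answer the question in both settings.

An {\em alternation} in a word is a subsequence $abab\cdots$ with $a\neq b$. It is {\em rising} if $a<b$ and {\em falling} if $a>b$. Call a word {\em $(p,q)$-admissible} if its rising alternations have length at most $p$ and its falling alternations have length at most $q$. Let $D^{p,q}_\MM(t)$ be the descent polynomial of the $(p,q)$-admissible permutations of $\MM$. Deleting the first entry of an alternation changes its type, so we may assume that $|p-q|\leq1$ or $p=q=\infty$. We write $s=\max(p,q)$ and assume $s\geq2$. The classical cases are the following.
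\begin{center}
\begin{tabular}{c|l}
$(p,q)$ & admissible permutations\\ \hline
$(2,1),\ (1,2)$ & a single monotone word\\
$(2,2)$ & equal letters are consecutive (Eulerian polynomials)\\
$(3,2),\ (2,3)$ & Stirling permutations and their reverse-complements\\
$(3,3)$ & quasi-Stirling permutations\\
$(\infty,\infty)$ & all permutations
\end{tabular}
\end{center}
When $p=q<\infty$, admissibility is the Davenport--Schinzel condition. Our main result says that the table is complete.

\begin{theorem}\label{main1}
The following statements are equivalent.
\begin{itemize}
\item[{\upshape(i)}] $D^{p,q}_\MM(t)$ has only real roots for every multiset $\MM$.
\item[{\upshape(ii)}] $D^{p,q}_\MM(t)$ is log-concave for every multiset $\MM$.
\item[{\upshape(iii)}] $s\leq3$ or $s=\infty$.
\end{itemize}
Moreover, if $4\leq s<\infty$ and $(p,q)\neq(3,4)$, then $D^{p,q}_\MM(t)$ is not unimodal for some $\MM$.
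\end{theorem}

For the second setting, let $\preceq$ be a reflexive relation on $[n]=\{1,\ldots,n\}$. It need not be compatible with the usual order. Call a word {\em $\preceq$-Stirling} if, for all distinct letters $i\preceq j$,
\begin{itemize}
\item it contains neither $ijij$ nor $jiji$ as a subsequence;
\item if $j\not\preceq i$, it does not contain $jij$ as a subsequence.
\end{itemize}
Equality, the usual order and the complete relation give all words, Stirling permutations and quasi-Stirling permutations, respectively. For symmetric relations the condition is a form of the $\varepsilon$-noncrossing condition of noncommutative probability \cite{SW}.

Let $Q^{\preceq}_\MM(t)$ be the descent polynomial of the $\preceq$-Stirling permutations of $\MM$, and define $B_\MM(m)$ by
$$\sum_{m\geq0}B_\MM(m)t^m=\frac{Q^{\preceq}_\MM(t)}{(1-t)^{K+1}},\qquad B_\emptyset(m)=1 .$$
A {\em forest preorder} is a reflexive and transitive relation in which $h\preceq a$ and $h\preceq b$ imply $a\preceq b$ or $b\preceq a$. Each of its connected components has a {\em top class}, formed by the letters lying weakly above the whole component. Removing a top class leaves a forest preorder, so the next theorem determines $B_\MM$ recursively.

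\begin{theorem}\label{main2}
Let $\preceq$ be a forest preorder and let all $k_i\geq1$. Then $B_\MM(m)$ is the product of the corresponding polynomials of the connected components. If $\preceq$ is connected with top class $C$, then
\begin{equation}\label{eqmain}
B_\MM(m)=m^{|C|-1}\sum_{d=0}^m d\,B_{\MM'}(d)\binom{m-d+\rho-1}{m-d},
\end{equation}
where $\rho=\sum_{i\in C}(k_i-1)$, the multiset $\MM'$ is obtained from $\MM$ by deleting the letters of $C$, and $\binom{-1}{0}=1$.
\end{theorem}

For $C=[n]$, the sum in (\ref{eqmain}) equals $\binom{m+\rho}{\rho+1}$, which gives (\ref{eqYZ}). For the equality relation we get MacMahon's product $\prod_i\binom{m+k_i-1}{k_i}$. For a chain with all $k_i=2$ we get the recurrence for the Stirling numbers $S(n+m,m)$, and hence the identity of Gessel and Stanley.

\begin{theorem}\label{main3}
Let $\preceq$ be a reflexive relation on $[n]$ that is transitive or symmetric. The following statements are equivalent, where $\MM$ ranges over all nonempty multisets with letters in $[n]$, zero multiplicities being allowed.
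\begin{itemize}
\item[{\upshape(i)}] $Q^{\preceq}_\MM(t)$ has only real roots for every $\MM$.
\item[{\upshape(ii)}] $Q^{\preceq}_\MM(t)$ is unimodal for every $\MM$.
\item[{\upshape(iii)}] $\preceq$ is a forest preorder.
\end{itemize}
\end{theorem}

In the symmetric case, (iii) says that the graph of pairs of letters that may cross is complete multipartite.

Our counterexamples to unimodality come from choosing the multiplicities so that two families of words, with very different numbers of descents, compete. Families with competing growth rates also underlie the counterexamples to log-concavity of Seymour \cite{Seymour} for chromatic polynomials and of Ferroni \cite{Ferroni} in Ehrhart theory.

Two questions are not settled here. We do not know whether $D^{3,4}_\MM(t)$, which counts $1212$-avoiding permutations, is always unimodal. Nor do our results decide the unimodality form of the Neggers--Stanley conjecture on descents of linear extensions, whose real-rootedness form was disproved by Br\"and\'en \cite{Branden} and Stembridge \cite{Stembridge}.

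\section{Proof of Theorem \ref{main1}}

Reverse-complementation preserves $\des$, and Eulerian polynomials have only real roots. So (iii) implies (i) by \cite{Simion,Brenti,YZ}, and (i) implies (ii). It remains to construct the counterexamples.

Throughout this section $4\leq s<\infty$, ``admissible'' means $(p,q)$-admissible, and the constants in $O(\cdot)$ depend only on $s$. Write $a\succ b$ to mean $a>b$ if $q\geq p$, and $a<b$ if $q<p$. Every alternation of length less than $s$ is permitted. An alternation $abab\cdots$ of length $s$ is permitted if $a\succ b$, and when $p\neq q$ it is permitted only in that case.

A word is {\em reduced} if adjacent entries are distinct. Collapsing each run of equal letters to one letter changes neither $\des$ nor admissibility. Hence, for $k_i\geq1$,
\begin{equation}\label{eqred}
D^{p,q}_\MM(t)=\sum_{\omega}t^{\des(\omega)}\prod_{i=1}^n\binom{k_i-1}{m_i(\omega)-1},
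\end{equation}
where $\omega$ ranges over the reduced admissible words using every letter of $[n]$, and $m_i(\omega)$ is the number of occurrences of $i$. There are finitely many such words, since two given letters are adjacent at most $s-1$ times.

We divide the letters into {\em heavy}, {\em light} and {\em fixed} ones, and give each fixed letter a prescribed multiplicity $f$. Let $\Gamma$ be the set of words $\omega$ in (\ref{eqred}) in which each fixed letter occurs at most $f$ times. Let $x(\omega)$ and $y(\omega)$ be the numbers of heavy and light entries of $\omega$. Let $x_0$ be the maximum of $x$ on $\Gamma$, and let $y_0$ be the maximum of $y$ subject to $x=x_0$. Put
$$j(\omega)=x_0-x(\omega),\qquad e(\omega)=y(\omega)-y_0,\qquad
\sigma=\max_{j(\omega)>0}\frac{e(\omega)}{j(\omega)} .$$
In all our applications $\sigma>1$. For $j\geq0$, let $\Gamma_j$ be the set of $\omega\in\Gamma$ with $j(\omega)=j$ and $e(\omega)=\sigma j$, and put
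$$F_j(t)=\sum_{\omega\in\Gamma_j}t^{\des(\omega)}\prod_{i\ {\rm heavy\ or\ light}}\frac1{(m_i(\omega)-1)!}\prod_{i\ {\rm fixed}}\binom{f-1}{m_i(\omega)-1}.$$
Then $F_0\neq0$, and $F_j\neq0$ for at least one $j>0$.

\begin{lemma}\label{lemlimit}
If $\sum_{j\geq0}\varepsilon^jF_j(t)$ is not unimodal for some $\varepsilon>0$, then $D^{p,q}_\MM(t)$ is not unimodal for some $\MM$.
\end{lemma}

\pf Suppose there are $\alpha$ heavy and $\beta$ light letters. Give the light letters multiplicity $L$ and the heavy letters multiplicity $N=\lfloor L^\sigma/\varepsilon\rfloor$. Divide (\ref{eqred}) by $N^{x_0-\alpha}L^{y_0-\beta}$ and let $L\to\infty$. The contribution of $\omega\in\Gamma$ is asymptotic to the summand displayed above, multiplied by $\varepsilon^{j(\omega)}L^{e(\omega)-\sigma j(\omega)}$. Since $e(\omega)\leq\sigma j(\omega)$ on $\Gamma$, the limit is $\sum_j\varepsilon^jF_j(t)$.

A polynomial fails to be unimodal exactly when some coefficient is strictly smaller than an earlier one and a later one. These strict inequalities persist for large $L$. \qed

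We next estimate descents. A {\em gap} of a letter $h$ is the factor lying strictly between two consecutive occurrences of $h$. Designate between one and three letters as {\em special}, and call the others {\em leaves}. A gap of a special letter is {\em pure} if it contains only leaves.

In a reduced word every gap is nonempty. Together with its two bounding entries it contains at least one descent, and exactly one if it has length one. In an admissible word, the subword of special entries has at most $3s$ runs of equal letters. So if a reduced admissible word $\omega$ has $z$ special entries, then
\begin{equation}\label{eqpure}
\des(\omega)\geq\#\{\mbox{pure gaps of }\omega\}\geq z-3s .
\end{equation}
Let $\ell(\omega)$ be the number of positions $i$ such that $\omega_i$ and $\omega_{i+1}$ are both leaves.

\begin{lemma}\label{lemvar}
Let $\omega$ be reduced and admissible, and suppose that the leaves form an interval of $[n]$. Permute the names of the leaves uniformly at random. Then $\des$ has mean $|\omega|/2+O(1)$ and variance $O(\ell(\omega))$.
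\end{lemma}

\pf Comparisons involving a special letter are not affected. The two adjacent pairs at the ends of a pure gap contribute exactly one descent, and there are only $O(1)$ other adjacent pairs involving a special letter. Each adjacent pair of leaves is a descent with probability $1/2$. This gives the mean.

For distinct leaves $a,b$, let $n_{ab}$ be the number of factors $ab$ minus the number of factors $ba$. Let $\xi_{ab}=1$ if the new name of $a$ exceeds that of $b$, and $\xi_{ab}=-1$ otherwise. Up to an additive constant, $\des$ equals $\frac12\sum_{a<b}n_{ab}\xi_{ab}$. The variables of disjoint pairs are independent, and ${\rm E}[\xi_{ab}\xi_{ac}]=1/3$ for distinct $a,b,c$. With $d_a=\sum_{b\neq a}n_{ab}$, the variance is therefore
$$\frac1{12}\sum_{a<b}n_{ab}^2+\frac1{12}\sum_a d_a^2 .$$
We have $|n_{ab}|\leq s$, $\sum_{a<b}|n_{ab}|\leq\ell(\omega)$ and $\sum_a|d_a|\leq2\ell(\omega)$.

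Finally, $d_a$ is the number of maximal factors of leaves that begin with $a$, minus the number that end with $a$. Such factors are separated by special letters, and $a$ has no alternation longer than $s$ with any special letter. So $a$ occurs in only $O(1)$ of them. Thus $d_a=O(1)$, and the bound follows. \qed

\begin{lemma}\label{lemsym}
Let $p=q$. Suppose that there are no fixed letters, that the heavy letters are the special ones, and that the light letters form an interval. Suppose also that $y_0\leq x_0$ and that $\ell=0$ on $\Gamma_0$. If $\sigma$ is sufficiently large in terms of $s$, then $D^{p,q}_\MM(t)$ is not unimodal for some $\MM$.
\end{lemma}

\pf Put $\mu=(x_0+y_0)/2$. By Lemma \ref{lemvar}, every exponent occurring in $F_0$ is $\mu+O(1)$.

Let $j$ be the least positive index with $F_j\neq0$, and put $\delta=(\sigma-1)j/2$. Every $\omega\in\Gamma_j$ has length $2\mu+2\delta$. Each pure gap is a maximal factor of leaves, so (\ref{eqpure}) gives
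$$\ell(\omega)\leq y(\omega)-x(\omega)+3s\leq(\sigma+1)j+3s=O(\delta).$$
Since $p=q$, renaming the leaves preserves $\Gamma_j$ and the weights in $F_j$. Apply Lemma \ref{lemvar} and Chebyshev's inequality to each orbit. For large $\delta$, the exponents outside $I=[\mu+3\delta/4,\mu+5\delta/4]$ carry a fraction $O(1/\delta)$ of $F_j(1)$.

Hence some $c\in I$ has $[t^c]F_j\geq F_j(1)/(2\delta)$, while some $b\in[\mu+\delta/4,\mu+\delta/2]$ has $[t^b]F_j=O(F_j(1)/\delta^2)$. If $\sigma$ is large, then $[t^b]F_j<[t^c]F_j$ and all exponents in $F_0$ are less than $b$. So $\sum_i\varepsilon^iF_i$ is not unimodal for small $\varepsilon>0$, and Lemma \ref{lemlimit} applies. \qed

To write down the words we need, put
$$[h\mid a_1,\ldots,a_m]_g=h\,(a_1h)^g(a_2h)^g\cdots(a_mh)^g .$$
When $s$ is even we use two heavy letters. The next lemma shows that the words with the most heavy entries are then very rigid.

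\begin{lemma}\label{lemtwo}
Let $s=2g+2$, and let the letters be $u\succ a_1\succ\cdots\succ a_m\succ v$. The maximum total number of $u$'s and $v$'s in a reduced admissible word is $2g+2+2gm$. In any word attaining it, each $a_i$ occurs exactly $2g$ times, always directly between two $u$'s or two $v$'s.
\end{lemma}

\pf In this proof the special letters are $u$ and $v$. The number of special entries is the number of runs in their subword, which is at most $2g+2$, plus the number of pure gaps. A leaf lies in at most $g$ gaps of each special letter, since $g+1$ gaps give an alternation of length $2g+3$. This proves the upper bound.

The bound is attained by
$$[u\mid a_1,\ldots,a_m]_g\ (vu)^g\ [v\mid a_1,\ldots,a_m]_g .$$
In this word the longest alternation of two leaves has length $4$, and that of any other pair has length $2g+2$. Each begins with the $\succ$-greater letter, so the word is admissible.

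Now consider any word attaining the bound. Its special subword has $2g+2$ runs, every pure gap has length one, and every leaf $a$ lies in $g$ pure gaps of each special letter. Thus $a$ lies in no gap of $u$ or $v$ that is not pure.

Let $U$ and $V$ be the first and last special entries. They are different letters, and the first $V$ precedes the last $U$. So every occurrence of $a$ between the first $U$ and the last $V$ lies in a gap of $U$ or of $V$, and that gap must be pure.

An occurrence of $a$ in a pure gap of $V$ cannot lie in a gap of $U$, because that gap would contain $V$. It therefore follows the last $U$. This gives an alternation $Ua\cdots Ua$ of length $2g+2$, so $a$ cannot occur before the first $U$. In the same way, $a$ cannot occur after the last $V$. \qed

We now treat all pairs $(p,q)$ with $4\leq s<\infty$. In Cases 1--5, $r$ is a sufficiently large integer.

\noindent{\bf Case 1.} $p=q=2g+1$, where $g\geq2$.

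Take one heavy special letter $h=1$ and light leaves $a_1,\ldots,a_r$. A leaf lies in at most $g$ gaps of $h$. If it lies in $g$ gaps, it occurs nowhere else, since otherwise there is an alternation of length at least $2g+2$. The word $[h\mid a_1,\ldots,a_r]_g$ is admissible. It follows that $x_0=gr+1$, that $y_0=gr$, and that $\ell=0$ on $\Gamma_0$.

Let $\lambda(r)$ be the maximum length of a reduced word on $r$ letters with no alternation of length $5$. Hart and Sharir \cite{HS} proved that $\lambda(r)/r\to\infty$. A longest such word on the leaves uses all of them, and prefixing $h$ gives a word of $\Gamma$ with $j=gr$ and $e=\lambda(r)-gr$. Thus $\sigma\to\infty$ as $r\to\infty$, and Lemma \ref{lemsym} applies.

\noindent{\bf Case 2.} $p=q=2g+2$, where $g\geq1$.

Use the letters of Lemma \ref{lemtwo} with $m=r$. Let $u,v$ be heavy and special, and let the $a_i$ be light. Then $x_0=2g+2+2gr$, $y_0=2gr$, and $\ell=0$ on $\Gamma_0$. Consider the word
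\begin{equation}\label{eqwit}
[u\mid a_1,\ldots,a_r]_g\ a_ra_{r-1}\cdots a_1\ [v\mid a_1,\ldots,a_r]_g .
\end{equation}
Its longest alternations involving a leaf are the same as in the word displayed in Lemma \ref{lemtwo}, so it is admissible whenever $s=2g+2$. It has $j=2g$ and $e=r$. Thus $\sigma\geq r/(2g)$, and Lemma \ref{lemsym} applies.

\noindent{\bf Case 3.} $(p,q)=(4,3)$.

Use the letters of Case 2 with $g=1$. By Lemma \ref{lemtwo}, every exponent in $F_0$ is $2r+O(1)$, and (\ref{eqwit}) gives $\sigma\geq r/2$.

Admissible words avoid $2121$. So in every factor $ab$ with $a<b$, either $b$ is the first occurrence of its letter or $a$ is the last occurrence of its letter. Hence a word of $\Gamma$ has at most $2(r+2)$ ascents. For $j\geq1$, the words of $\Gamma_j$ have length $4r+4+(\sigma-1)j$, so they satisfy $\des\geq2r+\sigma-1$. Therefore $\sum_jF_j$ has an internal zero, and Lemma \ref{lemlimit} applies.

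\noindent{\bf Case 4.} $p\neq q$ and $s=2g+2$, where $g\geq2$.

Use the letters of Lemma \ref{lemtwo} with $m=r+1$, and write $c=a_{r+1}$. Let $u,v$ be heavy, let $c$ be light, and let $a_1,\ldots,a_r$ be fixed with $f=2g+1$. By Lemma \ref{lemtwo}, we have $x_0=2gr+O(1)$ and $y_0=2g$, and every exponent in $F_0$ is $2gr+O(1)$. Consider
$$[u\mid a_1,\ldots,a_r,c]_g\ [c\mid a_r,\ldots,a_1]_1\ [v\mid c,a_1,\ldots,a_r]_g .$$
Here $c$ and a fixed letter have longest alternation of length $5<s$, and the remaining pairs behave as in (\ref{eqwit}). So the word lies in $\Gamma$. It has $j=2g$ and $e=r+1$, whence $\sigma>r/(2g)$.

Apply (\ref{eqpure}) with special letters $u,v,c$. For $j\geq1$ and $\omega\in\Gamma_j$, we obtain
$$\des(\omega)\geq x_0+y_0+(\sigma-1)j-3s\geq2gr+\sigma-O(1).$$
Again $\sum_jF_j$ has an internal zero, and Lemma \ref{lemlimit} applies.

\noindent{\bf Case 5.} $p\neq q$ and $s=2g+1$, where $g\geq2$.

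Take letters $a_1\succ\cdots\succ a_r\succ h\succ c$. Let $h$ be heavy and $c$ light, both special, and let the leaves $a_i$ be fixed with $f=g$. A leaf lies in at most $g-1$ gaps of $h$. The letter $c$ lies in at most $g$ gaps of $h$, and if it lies in $g$ gaps then it occurs nowhere else. The word $[h\mid a_1,\ldots,a_r]_{g-1}(ch)^g$ is admissible. Hence $x_0=(g-1)r+g+1$ and $y_0=g$.

The word
$$[h\mid a_1,\ldots,a_r]_{g-1}\ (ch)^{g-1}\ [c\mid a_1,\ldots,a_r]_1$$
has no alternation longer than $2g$, and it has $j=1$ and $e=r$. Thus $\sigma\geq r$. On the other hand, a word of $\Gamma$ has at most $gr$ pure gaps. So (\ref{eqpure}) gives $x+y\leq gr+3s$, that is, $e-j\leq r+2s$. For $j\geq2$ this forces $e/j<r$. Consequently $F_j=0$ for $j\geq2$ and $F_1\neq0$. By (\ref{eqpure}), every exponent in $F_1$ is at least $x_0+r-3s$.

In a word $\omega\in\Gamma_0$, all $x_0-1$ gaps of $h$ have length one, and at most one copy of each leaf lies outside them. Therefore
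$$\des(\omega)\geq x_0,\qquad |\omega|\leq2x_0+r,\qquad \ell(\omega)\leq r .$$
Two leaves have at most $2g<s$ entries in total, so renaming the leaves preserves $\Gamma_0$ and the weights in $F_0$. By Lemma \ref{lemvar} and Chebyshev's inequality, the exponents above $x_0+3r/5$ carry a fraction $O(1/r)$ of $F_0(1)$.

Hence some coefficient of $F_0$ with exponent in $[x_0,x_0+3r/5]$ is at least $F_0(1)/(2r)$, and some coefficient with exponent in $(x_0+3r/5,x_0+4r/5]$ is $O(F_0(1)/r^2)$. This strict decrease occurs before the first exponent of $F_1$. So $F_0+\varepsilon F_1$ is not unimodal for large $\varepsilon$, and Lemma \ref{lemlimit} applies.

\noindent{\bf Case 6.} $(p,q)=(3,4)$.

Let $\MM=\{1^N,2^N,3^N\}$, and write $D^{3,4}_\MM(t)=\sum_i d_it^i$. Then $d_1=1$. A word with $\des=2$ consists of two weakly increasing factors, and avoiding $1212$ means that at most one letter occurs in both. Thus $d_2\leq2^3+3\cdot2^2(N-1)\leq12N$. The reduced word $231312$ is admissible and has $\des=3$, so (\ref{eqred}) gives $d_3\geq(N-1)^3$. For $N=200$ we get $d_2^2<d_1d_3$, so log-concavity fails.

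These cases cover all pairs with $4\leq s<\infty$, and Theorem \ref{main1} is proved. \qed

\section{Proofs of Theorems \ref{main2} and \ref{main3}}

We use two standard observations. For a nonempty word $w$, let $\Omega_w(m)$ be the number of ways to cut $w$ into $m$ weakly increasing, possibly empty, factors. Then
$$\sum_{m\geq0}\Omega_w(m)t^m=\frac{t^{\des(w)}}{(1-t)^{|w|+1}} .$$
Thus $B_\MM$ is the sum of $\Omega_w$ over the $\preceq$-Stirling permutations of $\MM$. A weakly increasing factor is determined by its content. So if $w'$ and $w''$ have no common letter, then
\begin{equation}\label{eqshuffle}
\sum_{w\ {\rm a\ shuffle\ of}\ w',\,w''}\Omega_w(m)=\Omega_{w'}(m)\,\Omega_{w''}(m).
\end{equation}

Secondly, suppose that a word begins and ends with the same letter $h$, and read it cyclically. Unless the word is constant, each run of the largest letter is entered by an ascent and left by a descent. Declaring that letter to be the smallest exchanges the two and preserves $\des$. Repeating this {\em rotation} of the alphabet, we may assume that $h$ is the smallest letter.

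\noindent{\bf Proof of Theorem \ref{main2}.} There are no restrictions between different components, so the product formula follows from (\ref{eqshuffle}). For the connected case we use a nesting tree, a variant of the tree encodings in \cite{Archer,Elizalde,YZ}.

Let $\pi$ be $\preceq$-Stirling. The {\em span} of $i\in C$ is the factor from the first $i$ to the last $i$. It contains only letters of $C$. Two spans are either disjoint, or one lies in a single gap of the other letter. Define the parent of $i$ to be the letter with the smallest span properly containing that of $i$, or $0$ if there is none. This gives a tree on $C\cup\{0\}$ rooted at $0$. Let $c_i$ be the number of children of $i$.

Let $\pi^{(0)}$ be obtained from $\pi$, and $\pi^{(i)}$ from the span of $i$, by replacing the span of each child with a single copy of that child. Then:
\begin{itemize}
\item $\pi^{(0)}$ is a shuffle of a $\preceq$-Stirling permutation of $\MM'$ with the $c_0\geq1$ children of $0$, in any order;
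\item $\pi^{(i)}$ is an arrangement of $k_i$ copies of $i$ and the $c_i$ children of $i$ that begins and ends with $i$.
\end{itemize}
Conversely, substitution recovers a unique $\preceq$-Stirling permutation from any tree and any such words. Since each span begins and ends with its own letter,
$$\des(\pi)=\des(\pi^{(0)})+\sum_{i\in C}\big(\des(\pi^{(i)})-1\big).$$

Fix the tree. By (\ref{eqshuffle}),
\begin{equation}\label{eqouter}
\frac{\sum_{\pi^{(0)}}t^{\des(\pi^{(0)})}}{(1-t)^{|\MM'|+c_0+1}}=\sum_{d\geq0}B_{\MM'}(d)\,d^{c_0}t^d .
\end{equation}
By rotation, the arrangements of $c$ given children in one gap of $i$ contribute the Eulerian polynomial $(1-t)^{c+1}\sum_{d\geq0}d^ct^d$, where $0^0=1$. Distributing the children among the $k_i-1$ gaps and using the multinomial theorem, we get
\begin{equation}\label{eqinner}
\frac{\sum_{\pi^{(i)}}t^{\des(\pi^{(i)})-1}}{(1-t)^{k_i-1+c_i}}=\sum_{d\geq0}\binom{d+k_i-2}{d}d^{c_i}t^d .
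\end{equation}
This also holds for $k_i=1$, where both sides are $1$ if $c_i=0$ and are $0$ otherwise.

Multiply (\ref{eqouter}) by (\ref{eqinner}) for all $i\in C$. The exponents of $1-t$ add up to $K+1$. Now sum over all trees, using Cayley's formula in the form
$$\sum_{\rm trees}\ \prod_{i\in C\cup\{0\}}d_i^{c_i}=d_0\Big(d_0+\sum_{i\in C}d_i\Big)^{|C|-1}.$$
The result is
$$B_\MM(m)=m^{|C|-1}\sum_{d_0+\sum_{i\in C}d_i=m}d_0\,B_{\MM'}(d_0)\prod_{i\in C}\binom{d_i+k_i-2}{d_i}.$$
Summing over the $d_i$ with $i\in C$ gives (\ref{eqmain}). \qed

\noindent{\bf Proof of Theorem \ref{main3}.} For a polynomial $P$ of degree $d$, put $\mathcal WP=(1-t)^{d+1}\sum_{m\geq0}P(m)t^m$. Wagner \cite{Wagner} proved that if $\mathcal WP$ and $\mathcal WR$ have only real nonpositive roots, then so does $\mathcal W(PR)$.

We have $\mathcal WB_\MM=Q^{\preceq}_\MM$, and $\mathcal WP=t$ for $P(m)=m$. The sum in (\ref{eqmain}) has the same image under $\mathcal W$ as $mB_{\MM'}(m)$, because their generating functions differ by the factor $(1-t)^{-\rho}$. Any restriction of a forest preorder is a forest preorder. So Theorem \ref{main2}, Wagner's theorem and induction on the number of letters show that (iii) implies (i). Also (i) implies (ii).

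Suppose that (iii) fails. Then there are distinct letters $h,a,b$ with $h\preceq a$ and $h\preceq b$ such that $a$ and $b$ are unrelated. For a transitive relation this is the definition. For a symmetric relation it expresses the failure of transitivity, since every equivalence relation is a forest preorder. Take
$$\MM=\{h^{400},a^6,b^6\}.$$
If $a$ or $b$ occurs in a gap of $h$, then all its copies lie in that gap. So the $\preceq$-Stirling permutations are of four kinds.
\begin{itemize}
\item The letters $a$ and $b$ lie in different gaps. All $399\cdot398=158802$ such words are allowed, and each has $\des=3$.
\item They lie in the same gap. All such words are allowed. Of the words with six copies of each of two letters, $\binom6i^2$ have exactly $i$ descending adjacent pairs. By rotation, $399\binom6i^2$ words of this kind have $\des=i+2$.
\item Exactly one of them lies in a gap. Then $\des\leq3$.
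\item Neither lies in a gap, so the $h$'s are consecutive. Those with $\des=4$ can be cut into four weakly increasing factors, one of which contains all the $h$'s. Their number is at most $4\binom93^2=28224$.
\end{itemize}
Writing $Q^{\preceq}_\MM(t)=\sum_iq_it^i$, we conclude that
$$q_3\geq158802,\qquad q_4\leq399\cdot225+28224=117999,\qquad q_5\geq399\cdot400=159600 .$$
Hence $Q^{\preceq}_\MM(t)$ is not unimodal, and (ii) implies (iii). \qed

\end{document}
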